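# Off-policy estimation of linear functionals: The exact second-order term in semi-parametric efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a linear functional of an outcome function from data collected under a known policy. Mou, Wainwright and Bartlett bounded the risk in excess of the efficient variance by twice a weighted regression risk at half the sample size. They asked for lower bounds that are exact to first order and capture the second-order term. We determine this term, including its constant. For general outcome distributions, we prove finite-sample reductions in both directions between unbiased estimation of the functional and learning of the optimal control variate. Both hold instance by instance with pre-factor one, up to an explicit remainder, and require no convexity, small-ball or overlap condition. For Gaussian outcomes, we extend the lower bound to all estimators. As a consequence, under overlap, the local minimax excess risk is asymptotic to the minimax learning risk for bounded convex non-parametric classes whose fat-shattering dimension is finite at every scale.

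## 1 Introduction

Average treatment effects and values of bandit policies are linear functionals of an unknown outcome function. When the propensity score is known, many estimators reach the efficiency bound in the limit, but they approach it at different speeds. This paper identifies the best possible speed.

We adopt the set-up of Mou, Wainwright and Bartlett [MWB22]. An observation $O=(X,A,Y)$ consists of a state, an action and a real outcome, and we write $Z=(X,A)$. Given $X$, the action has a known density $\pi(X,\cdot)$ with respect to a base measure $\lambda$. Fix a known weight function $g$ that vanishes wherever $\pi$ does, and let $w=g/\pi$.

An *instance* is a law $P$ of $O$ with propensity $\pi$ and $\mathbb E_P[w(Z)^2Y^2]<\infty$. Its outcome function is $\mu_P(z)=\mathbb E_P[Y\mid Z=z]$. From $n$ i.i.d. observations, we wish to estimate
$$
\tau(P)=\mathbb E_P[w(Z)Y]=\mathbb E_P[\bar\mu_P(X)],\qquad \bar\mu_P(x):=\int g(x,a)\mu_P(x,a)\,d\lambda(a).
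$$
With binary actions, $g=2a-1$ gives the average treatment effect, and $g=a$ gives a mean with missing data. Taking $g$ to be a target policy gives off-policy evaluation.

The optimal control variate, the efficient influence function and the efficient variance are
$$
f_P=w\mu_P-\bar\mu_P,\qquad \phi_P(O)=w(Z)Y-f_P(Z)-\tau(P),\qquad v_*^2(P)=\mathbb E_P[\phi_P^2].
$$
Our subject is the *excess risk*
$$
\mathcal E(\hat\tau;P):=n\,\mathbb E_P\big[(\hat\tau-\tau(P))^2\big]-v_*^2(P).
$$
In terms of the norm $\|h\|_\omega^2=\mathbb E_P[w(Z)^2h(Z)^2]$, Theorem 1 of [MWB22] shows that two-fold cross-fitting with a first stage $\hat\mu$ achieves
$$
\mathcal E(\hat\tau;P)\le 2\,\mathbb E\|\hat\mu_{n/2}-\mu_P\|_\omega^2. \tag{1}
$$
Their Theorem 2 bounds the right side for weighted least squares. Their local minimax lower bound has a constant smaller than one in front of $v_*^2$. However close to one this constant is, the bound cannot detect an excess risk that vanishes with $n$. Two questions therefore remain:

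- Must an estimator of the scalar $\tau$ pay the full risk of learning a function?
- If so, in which norm, at which sample size, and with which constant?

We show that the excess risk is the $L^2$ risk of learning $f_P$, at sample size $n$, with constant one. Theorems 1–3 are finite-sample forms of this statement. Corollary 1 deduces that, with Gaussian outcomes and for a broad family of function classes,
$$
\inf_{\hat\tau}\sup_P\mathcal E(\hat\tau;P)=(1+o(1))\,R_n. \tag{2}
$$
Here $R_n$ is the minimax risk of learning $f_P$ over the class, and the supremum runs over a shrinking neighborhood of the class. The proof does not require knowing $R_n$, or even its order.

**Related work:** The closest paper is [MWB22], which poses second-order lower bounds with exact first-order asymptotics as an open direction. Mou et al. [MDWB23] later obtained instance-optimal bounds for kernel classes without overlap, up to universal constants. Recent structure-agnostic theory [GYCF26, HS26] concerns rates when the treatment mechanism is also unknown.

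Exact second-order minimax results are known for partial linear models [GH00] and for shift estimation in white noise [DGT06]. They concern Sobolev ellipsoids and use the explicit solution of Pinsker's problem. Dalalyan et al. [DGT06] suggest that second-order terms should in general reflect the risk of estimating the score. Equation (2) proves this principle for off-policy estimation, for classes with no ellipsoidal structure. Sudijono et al. [SDT26] derive a different second-order expansion, for finite-population experiments without covariates.

Leave-one-out adjustment and its connection to prediction appear in [WDTT16, WG18]. Spiess [Spi18] represents unbiased treatment-effect estimators as leave-one-out adjustments and relates their variance to a prediction problem. Velez [Vel24] compares cross-fitting schemes at second order for a given type of first stage. We need in addition to control the correlations between leave-one-out errors for an arbitrary class, and to allow biased estimators. Our proofs adapt the conditioning argument behind the pinning lemma [Mon08, RT12] and the integration by parts behind the van Trees inequality [GL95].

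**Notation:** All spaces are standard Borel. We write $O_{1:k}=(O_1,\dots,O_k)$, and $O_{-i}$ for a sample with its $i$-th observation removed. The observation $O_0$ is a fresh one. A function $h(x,a)$ is *centered* if $\int h(x,a)\pi(x,a)\,d\lambda(a)=0$ for every $x$, and we fix centered versions of the $f_P$. The conditional law of $Y$ is $p_P(\cdot\mid z)$. A *prior* always has finite support, and $I$ denotes mutual information in nats. Outside Appendix B, the letter $C$ denotes universal constants.

## 2 Instance-dependent upper bounds

A *model* $\mathcal P$ is any set of instances satisfying the following qualitative condition.

**(EN)** The set $\mathcal P$ is dominated by a $\sigma$-finite measure. There is a function $F$ with $|f_P|\le F$ and $\mathbb E_P[F(Z)^4]<\infty$ for all $P\in\mathcal P$.

None of our bounds depends on $F$.

### 2.1 Some intuition

A *learner* is a measurable function $\hat f(O_{1:k};z)$. Its risk and the corresponding minimax risk are
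$$
R(\hat f;P):=\mathbb E_P\big[(\hat f(O_{1:k};Z_0)-f_P(Z_0))^2\big],\qquad R_k(\mathcal P):=\inf_{\hat f}\sup_{P\in\mathcal P}R(\hat f;P).
$$
Centering $w\hat\mu$ turns a regression estimate $\hat\mu$ into a learner with risk at most $\mathbb E\|\hat\mu-\mu_P\|_\omega^2$. Hence $R_k\le R_k^\omega$, where $R_k^\omega$ is the minimax risk for $\mu_P$ under $\|\cdot\|_\omega^2$.

We call an estimator *unbiased* if it is square-integrable under each $P\in\mathcal P$, and has mean $\tau(P')$ under every instance $P'$ with bounded density relative to some $P\in\mathcal P$. A centered learner $h$ with $|h|\le F$ defines the unbiased leave-one-out estimator
$$
\hat\tau^h=\frac1n\sum_{i=1}^n\big\{w(Z_i)Y_i-h(O_{-i};Z_i)\big\}. \tag{3}
$$
Let $\tau_P^\circ=\tau(P)+\frac1n\sum_i\phi_P(O_i)$ be the oracle obtained by using $f_P$ in place of $h$.

**Lemma 1.** *Every unbiased estimator satisfies $\mathcal E(\hat\tau;P)=n\,\mathbb E_P[(\hat\tau-\tau_P^\circ)^2]$ for all $P\in\mathcal P$.*

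This standard fact is proved in Appendix A. For the estimator (3), expanding the square gives $R(h;P)$ plus cross terms. The Cauchy–Schwarz bound on the analogous cross term produces the factor two in (1). We show that, for a suitable $h$, the cross terms are of higher order.

### 2.2 An upper bound with unit pre-factor

Our remainder is expressed through a *pilot*. It consists of a learner $\tilde f$, an estimate $\tilde p(\cdot\mid z)$ of the outcome law based on the same sample, and a scalar $\gamma>0$. Define
$$
M_4(P)=\mathbb E_P\big[(\tilde f-f_P)^4(Z_0)\big],\qquad K(P)=\mathbb E_P\,D_{\rm KL}\big(p_P(\cdot\mid Z_0)\,\|\,\tilde p(\cdot\mid Z_0)\big),
$$
and let $q(P)=\frac12\{\gamma M_4(P)+K(P)/\gamma\}$. Let $Q_k(\mathcal P)$ be the infimum of $\sup_{P\in\mathcal P}q(P)$ over pilots using $k$ observations.

**Theorem 1.** *Let $n\ge m+2$. For any learner $\hat f$ and any pilot, both using $m$ observations, there is an unbiased estimator of the form (3) such that*
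$$
\mathcal E(\hat\tau^h;P)\le R(\hat f;P)+\frac{100\,n}{n-m}\,q(P)\qquad\text{for every }P\in\mathcal P.
$$

The proof is in Section 4.

Since the bound holds instance by instance, any oracle inequality for $\hat f$ passes to the functional with unchanged constants, up to the remainder. To gauge the remainder, suppose that outcomes are Gaussian with variance $\sigma^2(z)$ and $|w|\sigma\le1$. A regression estimate with standardized error $D=(\tilde\mu-\mu_P)(Z_0)/\sigma(Z_0)$ gives a pilot with $K=\frac12\mathbb E D^2$ and $M_4\le16\,\mathbb E D^4$. Optimizing over $\gamma$ yields
$$
Q_k\le\Big(8\,\sup_P\mathbb E D^2\cdot\sup_P\mathbb E D^4\Big)^{1/2}. \tag{4}
$$
The remainder is thus cubic in the estimation error, whereas the main term is quadratic. When $Q_m=o(R_m)$, we may take $m=(1-o(1))n$, which removes both factors of two in (1).

## 3 Matching minimax lower bounds

Let $\mathcal M_n(\mathcal P)=\inf_{\hat\tau}\sup_{P\in\mathcal P}\mathcal E(\hat\tau;P)$. Let $\mathcal U_n(\mathcal P)$ be the same infimum restricted to unbiased estimators.

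### 3.1 Instance-dependent bounds for unbiased estimators

The converse to Theorem 1 turns any unbiased estimator into a learner. Its second part involves the affinity
$$
\alpha:=\inf_{P,P'\in\mathcal P}\ \inf_z\Big(\int\sqrt{dp_P(\cdot\mid z)\,dp_{P'}(\cdot\mid z)}\Big)^2 .
$$

**Theorem 2.** *Let $\hat\tau$ be an unbiased estimator using $n$ observations.*

*(a) For any $N\ge n+2$ and any pilot using $n$ observations, there is a learner using $N$ observations such that*
$$
\mathcal E(\hat\tau;P)\ge R(\hat f;P)-\frac{100\,N}{N-n}\,q(P)\qquad\text{for every }P\in\mathcal P .
$$

*(b) If $\alpha>0$, there is a learner using $2n$ observations such that $\mathcal E(\hat\tau;P)\ge\frac\alpha2R(\hat f;P)$ for every $P\in\mathcal P$.*

The proof is in Section 5.1.

Part (b) has no remainder. Together with the proof of (1), it gives, for even $n$,
$$
\tfrac{\alpha}{2}R_{2n}(\mathcal P)\le\mathcal U_n(\mathcal P)\le2R_{n/2}(\mathcal P).
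$$
The affinity is positive for Gaussian outcomes with bounded $\mu/\sigma$, and for binary outcomes with means bounded away from zero and one.

### 3.2 Local bounds for arbitrary estimators

A biased estimator can beat $v_*^2$ on a small model. For example, $\mathcal M_n(\{P\})=-v_*^2(P)$. A lower bound for all estimators must therefore allow local perturbations, and one direction per instance will suffice.

**(GM)** Outcomes are conditionally Gaussian with a known variance function $\sigma^2>0$. Moreover, $|w|\sigma\le1$ and $|w\mu_P|\le1$ for all $P\in\mathcal P$.

Other finite bounds reduce to this case by rescaling $Y$. Let $\kappa(x)=\mathbb E[w^2\sigma^2\mid X=x]$. For an instance $P$ with state distribution $\xi$, define the Gaussian instance $P_t$ by
$$
\mu_{P_t}=\mu_P+tw\sigma^2,\qquad \frac{d\xi_t}{d\xi}\propto\exp\big(t\bar\mu_P+t^2\kappa/2\big).
$$
Direct calculation gives
$$
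(P_s)_t=P_{s+t},\qquad f_{P_t}=f_P+t(w^2\sigma^2-\kappa),\qquad \partial_t\log\frac{dP_t}{dP}=\phi_{P_t}. \tag{5}
$$
Thus the path is a universal least favorable submodel in the sense of [vdLG16]. Our neighborhood is $\mathcal P^\epsilon=\{P_t:P\in\mathcal P,\ |t|\le\epsilon\}$.

**Theorem 3.** *Assume (GM). Let $j$ be an integer with $2\le j\le n/4$, put $\eta=j/n$, and let $0<\epsilon\le\eta/60$. Then*
$$
(1-3\eta)R_{n+3j}(\mathcal P)-C\,\Xi\le\mathcal M_n(\mathcal P^\epsilon)\le\mathcal U_n(\mathcal P^\epsilon)\le(1+\eta)R_{n-3j}(\mathcal P)+C\,\Xi,
$$
*where*
$$
\Xi=\frac{Q_{n-3j}(\mathcal P^\epsilon)}{\eta}+\frac{\epsilon^2}{\eta^2}R^\omega_{n-3j}(\mathcal P^\epsilon)+\frac{\log n+\epsilon^{-2}}{\eta n}.
$$

The proof is in Section 5.2. Since $\mathcal M_n$ subtracts $v_*^2(P)$ at each instance, both bounds carry the efficient variance with constant exactly one.

### 3.3 Exact asymptotics for structured function classes

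The remainder is negligible under qualitative conditions on the function class. Recall that points $x_1,\dots,x_d$ are *shattered at scale* $\delta$ if, for some fixed thresholds, the class realizes all $2^d$ sign patterns with margin $\delta$. The fat-shattering dimension at that scale is the largest such $d$.

**(FS)** The action space is finite with at least two elements, and $\lambda$ is counting measure. We have $\mathcal F=\prod_a\mathcal F_a$, where each $\mathcal F_a$ is convex, uniformly bounded, separable in the topology of pointwise convergence, and of finite fat-shattering dimension at every scale.

**(OV)** For some $c_0>0$, we have $\pi\ge c_0$ and $c_0\le\sigma\le1/c_0$. For each action $a$, either $c_0\le|g(\cdot,a)|\le1/c_0$, or else $g(\cdot,a)=0$ and $\mathcal F_a=\{0\}$.

**Corollary 1.** *Assume (FS) and (OV). Fix any state distribution $\xi$, and let $\mathcal P$ consist of the Gaussian instances $(\xi,\mu)$ with $\mu\in\mathcal F$. Suppose that $R_n=R_n(\mathcal P)$ satisfies $nR_n/\log^2n\to\infty$. Then, whenever $\epsilon_n\to0$ and $n\epsilon_n^2R_n\to\infty$,*
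$$
\lim_{n\to\infty}\frac{\mathcal M_n(\mathcal P^{\epsilon_n})}{R_n}=\lim_{n\to\infty}\frac{\mathcal U_n(\mathcal P^{\epsilon_n})}{R_n}=\lim_{n\to\infty}\frac{\mathcal U_n(\mathcal P)}{R_n}=1 .
$$

The proof is in Appendix B. The choice $\epsilon_n=1/\log n$ is always allowed. The growth condition on $R_n$ excludes only classes that are nearly parametric.

The following examples concern the missing data problem with uniformly distributed states. There $R_n$ is the minimax risk under the loss
$$
\mathbb E\Big[\frac{1-\pi(X,1)}{\pi(X,1)}\,(\hat\mu-\mu)^2(X,1)\Big].
$$

**Example 1 (Hölder classes).** For a ball of $k$-smooth functions on $[0,1]^p$, we have $R_n\asymp n^{-2k/(2k+p)}$ [Sto82]. Corollary 1 applies for all $k$ and $p$, including the non-Donsker range $p>2k$. The functions $\pi$ and $\sigma$ need only be measurable. ♣

**Example 2 (Monotone functions).** For non-decreasing maps from $[0,1]$ to itself, the $L^2$ metric entropy is of order $1/\delta$, so that $R_n\asymp n^{-2/3}$ [YB99]. The $n^{-5/3}$ term in the mean-squared error bound of [MWB22, Corollary 4] is therefore unavoidable, and its optimal value is $(1+o(1))R_n/n$. ♣

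**Example 3 (Sobolev ellipsoids).** Let $k\ge1$, and suppose that the trigonometric coefficients of $\mu(\cdot,1)$ satisfy $\sum_{i\ge1}i^{2k}\theta_i^2\le L^2$. Let $\sigma$ and $\pi(\cdot,1)=\pi_1$ be constant. Pinsker's theorem for random design [Efr96] evaluates $R_n$, and we obtain
$$
\mathcal M_n(\mathcal P^{\epsilon_n})\sim\frac{1-\pi_1}{\pi_1}\,\big(L^2(2k+1)\big)^{\frac1{2k+1}}\Big(\frac{k\,\sigma^2}{(k+1)\,\pi_1n}\Big)^{\frac{2k}{2k+1}} .
$$
Even with a minimax first stage, the bound (1) exceeds this value by the factor $2^{1+2k/(2k+1)}/(1-\pi_1)$. ♣

## 4 Proof of the upper bound

We first work under a prior $\Pi$. Draw $P\sim\Pi$, and then $O_0,O_1,\dots$ i.i.d. from $P$. Since all instances share the same propensity, the action $A_0$ carries no information about $P$ beyond $X_0$. The Bayes learner is therefore
$$
\hat f_k(O_{1:k};x,a)=\sum_P\Pi(P\mid O_{1:k},X_0=x)\,f_P(x,a).
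$$
It is centered, bounded by $F$, and symmetric in the sample. Its Bayes risk $r_k=r_k(\Pi)$ is non-increasing in $k$. For a sample of size $\ell$, define
$$
U_\ell=\frac1\ell\,\mathbb E\Big[\Big(\sum_{i=1}^\ell\{f_P(Z_i)-\hat f_{\ell-1}(O_{-i};Z_i)\}\Big)^2\Big],\qquad
V_\ell=\frac1\ell\,\mathbb E\,\mathrm{var}\Big(\sum_{i=1}^\ell f_P(Z_i)\,\Big|\,O_{1:\ell}\Big).
$$
All three theorems rest on the following comparison.

**Proposition 1.** *Let $N\ge m+2$. Fix a pilot using $m$ observations, and put $\bar q=\int q\,d\Pi$. There is some $\ell\in[m+2,N]$ such that*
$$
r_N-\frac{100N}{N-m}\,\bar q\le V_\ell\le U_\ell\le r_m+\frac{100N}{N-m}\,\bar q .
$$

The next lemma, proved in Appendix A, removes the prior. Let $\mathcal H_k$ be the set of centered learners that use $k$ observations and are bounded by $F$.

**Lemma 2.** *Let $\mathcal L(h,P)$ be either $R(h;P)$ or $\mathcal E(\hat\tau^h;P)$, and let $b:\mathcal P\to[0,\infty]$. Suppose that for each prior, some $h\in\mathcal H_k$ satisfies $\int\mathcal L(h,P)\,d\Pi\le\int b\,d\Pi$. Then a single $h\in\mathcal H_k$ satisfies $\mathcal L(h,P)\le b(P)$ for all $P\in\mathcal P$. In particular, $R_k(\mathcal P)=\sup_\Pi r_k(\Pi)$, and this risk is attained in $\mathcal H_k$.*

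We also use Hoeffding's variance bound for U-statistics [Hoe48]. If $T$ is a square-integrable function of $\ell$ i.i.d. variables, and $\bar T$ is its average over all ordered $\ell$-tuples of distinct indices from a sample of size $n\ge\ell$, then
$$
n\,\mathrm{var}(\bar T)\le\ell\,\mathrm{var}(T). \tag{6}
$$

### 4.1 Proof of Theorem 1

Fix a prior, and take $\ell$ from Proposition 1 with $N=n$. By Lemma 1, the $\ell$-sample estimator (3) with learner $\hat f_{\ell-1}$ has average excess risk $U_\ell$.

Average this estimator over all subsamples of size $\ell$. The result is an $n$-sample estimator $\hat\tau^h$, where $h\in\mathcal H_{n-1}$ averages $\hat f_{\ell-1}$ over subsamples. By (6), the excess risk does not increase at any instance. Consequently,
$$
\int\mathcal E(\hat\tau^h;P)\,d\Pi\le U_\ell\le\int\Big\{R(\hat f;P)+\frac{100n}{n-m}q(P)\Big\}\,d\Pi .
$$
Lemma 2 completes the proof. ∎

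### 4.2 Proof of Proposition 1

We need a covariance inequality, which is proved in Appendix A.

**Lemma 3.** *Let $\mathcal G$ be generated by a random element. Let $S,S'\in L^4$ be functions of $(\mathcal G,W)$ and $(\mathcal G,W')$ respectively, and suppose that $\iota=I(W;W'\mid\mathcal G)$ is finite. Then*
$$
|\mathbb E\,\mathrm{cov}(S,S'\mid\mathcal G)|\le\Big(2\iota\,\mathbb E\big[(S^2+\mathbb E[S^2\mid\mathcal G])S'^2\big]\Big)^{1/2}\le2\sqrt\iota\,\|S\|_4\|S'\|_4 .
$$

We may assume that $\bar q<\infty$. Let $\bar M$ and $\bar K$ be the prior averages of $M_4$ and $K$, and let $\rho=(\bar M\bar K)^{1/2}\le\bar q$. Put
$$
\psi=f_P(Z_0),\qquad u=\psi-\tilde f(O_{1:m};Z_0),\qquad \mathcal G_k=\sigma(Z_0,O_{1:k}),
$$
so that $\|u\|_4^4=\bar M$. For $k\ge m$, define
$$
L_k=\mathbb E[\psi\mid\mathcal G_k],\quad H_k=\mathbb E[\psi\mid\mathcal G_k,Y_0],\quad \Delta_k=L_{k+1}-L_k,\quad d_k=H_k-L_k .
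$$
Replacing $\psi$ by $u$ leaves $\Delta_k$ and $d_k$ unchanged.

Burkholder's inequality [Bur88] bounds the $L^4$ norm of a martingale's square function by three times the $L^4$ norm of the martingale. Together with Doob's maximal inequality, it gives
$$
\Big\|\sum_{k\ge m}\Delta_k^2\Big\|_2\le9\|u\|_4^2,\qquad
\big\|\sup_kd_k^2\big\|_2\le\tfrac{64}9\|u\|_4^2,\qquad
\big\|\sup_k\mathbb E[d_k^2\mid\mathcal G_k]\big\|_2\le2\|u\|_4^2. \tag{7}
$$
The last bound uses $\mathbb E[d_k^2\mid\mathcal G_k]\le\mathbb E[u^2\mid\mathcal G_k]$.

The posterior predictive law minimizes the average Kullback–Leibler loss, so $I(Y_0;P\mid\mathcal G_k)\le\bar K$ for all $k\ge m$. Set $\iota_k=I(Y_0;O_{k+1}\mid\mathcal G_k)$. The chain rule and data processing yield
$$
\sum_{k\ge m}\iota_k\le I(Y_0;P\mid\mathcal G_m)\le\bar K. \tag{8}
$$

Now label a sample of size $k+2$ as $O_0,\dots,O_{k+1}$, and let a prime denote the exchange of $O_0$ and $O_{k+1}$. Define
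$$
c_k=\mathbb E[(\psi-L_{k+1})(\psi'-L'_{k+1})],\qquad b_k=\mathbb E[d_{k+1}d'_{k+1}].
$$
The conditional mean of $\psi-L_{k+1}$ given the whole sample is $d_{k+1}$. By exchangeability,
$$
U_{k+2}=r_{k+1}+(k+1)c_k,\qquad
0\le U_{k+2}-V_{k+2}=\mathbb E d_{k+1}^2+(k+1)b_k. \tag{9}
$$
We bound the three error terms in turn.

**Bounding $c_k$:** A function of $(P,O_{1:k+1},Z_0)$ that is centered in $A_0$ is orthogonal to every function of $(P,O_{1:k+1},X_0)$. The same holds with the two observations exchanged. Hence $\psi-L_k$ is orthogonal to $\psi'-L'_{k+1}$, and $\Delta_k$ is orthogonal to $\psi'-L'_k$. It follows that $c_k=\mathbb E[\Delta_k\Delta_k']$.

Let $\mathcal G=\sigma(\mathcal G_k,Z_{k+1})$. The variable
$$
\mathbb E[\Delta_k\mid\mathcal G]=\mathbb E[\psi\mid\mathcal G_k,X_{k+1}]-L_k
$$
does not involve $A_{k+1}$, so it is orthogonal to $\Delta_k'$. Therefore $c_k=\mathbb E\,\mathrm{cov}(\Delta'_k,\Delta_k\mid\mathcal G)$.

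Given $\mathcal G$, these two variables are functions of $Y_0$ and $Y_{k+1}$ respectively, and $I(Y_0;Y_{k+1}\mid\mathcal G)\le\iota_k$. Lemma 3 gives $|c_k|\le2(\iota_k\,\mathbb E\Delta_k^4)^{1/2}$. By Cauchy–Schwarz, (7) and (8),
$$
\sum_{k\ge m}|c_k|\le18\rho. \tag{10}
$$

**Bounding $\mathbb Ed_k^2$:** We have $\mathbb Ed_k^2=\mathbb E\,\mathrm{cov}(d_k,u\mid\mathcal G_k)$ and $\|d_k\|_4\le2\|u\|_4$. Lemma 3 with $(W,W')=(Y_0,P)$ gives
$$
\mathbb Ed_k^2\le4\rho. \tag{11}
$$

**Bounding $b_k$:** The variable $d_k'$ is $\mathcal G_{k+1}$-measurable, so $\mathbb E[d_{k+1}d_k']=0$. By symmetry, $\mathbb E[d'_{k+1}d_k]=0$. Moreover, $d_k$ and $d_k'$ are i.i.d. given $(P,O_{1:k})$, so $\mathbb E[d_kd_k']\ge0$. Hence
$$
b_k\le\mathbb E[(d_{k+1}-d_k)(d'_{k+1}-d'_k)]\le\mathbb E[(d_{k+1}-d_k)^2].
$$
Since $d_k$ is orthogonal to $H_{k+1}-H_k$,
$$
\mathbb E[(d_{k+1}-d_k)^2]=\mathbb Ed_{k+1}^2-\mathbb Ed_k^2+2\,\mathbb E[d_k\Delta_k].
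$$
Apply the first bound of Lemma 3 to $\mathbb E[d_k\Delta_k]=\mathbb E\,\mathrm{cov}(d_k,\Delta_k\mid\mathcal G_k)$, with $(W,W')=(Y_0,O_{k+1})$. Summing and using (7) and (8), we find that
$$
\sum_{k\ge m}|\mathbb E[d_k\Delta_k]|\le\Big(2\bar K\cdot\big(\tfrac{64}9+2\big)\cdot9\bar M\Big)^{1/2}\le13\rho .
$$
Telescoping with (11) then gives $\sum_{k\ge m}\max(b_k,0)\le30\rho$.

**Choosing the sample size:** The range $m\le k\le N-2$ contains at least $(N-m)/2$ integers. By (10) and the last bound, one of them satisfies
$$
|c_k|+\max(b_k,0)\le\frac{96\rho}{N-m}.
$$
Substituting this bound and (11) into (9) proves the claim with $\ell=k+2$. ∎

## 5 Proofs of the minimax bounds

The $\ell$-sample oracle $\tau_P^\circ$ differs from $-\frac1\ell\sum_if_P(Z_i)$ by a function of the data. Therefore, under any prior, every statistic $T$ of $\ell$ observations satisfies
$$
\ell\,\mathbb E[(T-\tau_P^\circ)^2]\ge V_\ell. \tag{12}
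$$

### 5.1 Proof of Theorem 2

**Part (a):** Fix a prior, and take $\ell$ from Proposition 1 with $m=n$. Average $\hat\tau$ over ordered $n$-tuples from a sample of size $\ell$, obtaining an unbiased estimator $T$. By (6), Lemma 1 and (12),
$$
\int\mathcal E(\hat\tau;P)\,d\Pi\ge\ell\,\mathbb E[(T-\tau^\circ_P)^2]\ge V_\ell\ge r_N-\frac{100N}{N-n}\bar q .
$$
Now apply Lemma 2 with $b(P)=\mathcal E(\hat\tau;P)+\frac{100N}{N-n}q(P)$.

**Part (b):** Suppose that $P$ has weights $\nu_P$, and that $Y\sim p_P=p_P(\cdot\mid z)$ at a fixed $z$. Let $\bar p=\sum_P\nu_Pp_P$. For any function $s(P)$,
$$
\mathbb E\,\mathrm{var}(s\mid Y)=\frac12\sum_{P,P'}\nu_P\nu_{P'}\{s(P)-s(P')\}^2\int\frac{p_Pp_{P'}}{\bar p}\ \ge\ \alpha\,\mathrm{var}(s), \tag{13}
$$
because $\int p_Pp_{P'}/\bar p\ge(\int\sqrt{p_Pp_{P'}})^2$ by Cauchy–Schwarz.

Given $O_{1:2n}$, let $v$ be the expected conditional variance of $f_P(Z_1)$, and let $c$ be its expected conditional covariance with $f_P(Z_2)$. Applying (13) conditionally on everything in the sample except $Y_1$ gives $v\ge\alpha r_{2n-1}$. The conditional variance of $\sum_{i\le2n}f_P(Z_i)$ is non-negative, so $c\ge-v/(2n-1)$. Since additional conditioning reduces expected variance,
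$$
V_n\ge v+(n-1)c\ge v/2\ge\tfrac\alpha2\,r_{2n}.
$$
Lemma 1, inequality (12) and Lemma 2 complete the proof. ∎

### 5.2 Proof of Theorem 3

Throughout $\mathcal P^\epsilon$, we have $|w\mu_P|\le2$, and hence $\mathbb E_Pf_P^2\le4$. The tilted state distribution $\xi_t$ depends on $\mu_P$, so moving along the path could make learning easier. The following lemma limits this effect.

**Lemma 4.** *Let $1\le j\le k$ with $j\ge30\epsilon k$, and let $\Pi$ be a prior on $\mathcal P^\epsilon$. Suppose that $t=t(P)\in[-\epsilon,\epsilon]$ takes at most $J$ values and that $P_t\in\mathcal P^\epsilon$. Let $\Pi'$ be the law of $P_t$. Then*
$$
r_{k+2j}(\Pi)\le e^{5\epsilon}r_k(\Pi')+360\Big(\frac{\epsilon k}j\Big)^2R_k^\omega(\mathcal P^\epsilon)+\frac{8+10\log J}j .
$$
*The same inequality holds for the Bayes risks of learning $w\mu_P$ in place of $f_P$.*

We first derive the theorem from this lemma.

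#### 5.2.1 The lower bound

Since $|\tau|\le2$ on $\mathcal P^\epsilon$, we may assume that $|\hat\tau|\le2$. This justifies differentiating under the integral. Fix $P\in\mathcal P$, and let $W_t=\hat\tau-\tau^\circ_{P_t}$. Its mean $b(t)$ under $P_t$ is the bias of $\hat\tau$.

By (5), we have $\frac d{dt}\tau(P_t)=v_*^2(P_t)$, and so $b'(t)=\mathbb E_{P_t}[W_t\sum_i\phi_{P_t}(O_i)]$. Expanding the squared error gives the identity
$$
\mathcal E(\hat\tau;P_t)=n\,\mathbb E_{P_t}W_t^2+2b'(t).
$$
The density $\varphi(t)=\frac{15}{16\epsilon}(1-t^2/\epsilon^2)^2$ on $[-\epsilon,\epsilon]$ vanishes at the endpoints and has Fisher information $10/\epsilon^2$. Integration by parts and Young's inequality give
$$
2\int b'\varphi=-2\int b\varphi'\ge-\eta n\int b^2\varphi-\frac{10}{\eta n\epsilon^2}.
$$
Since $b(t)^2\le\mathbb E_{P_t}W_t^2$,
$$
\int\mathcal E(\hat\tau;P_t)\varphi(t)\,dt\ge(1-\eta)\int n\,\mathbb E_{P_t}[W_t^2]\,\varphi(t)\,dt-\frac{10}{\eta n\epsilon^2}. \tag{14}
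$$

Now draw $P$ from a prior $\Pi$ on $\mathcal P$. For fixed $t$, let $\Pi_t$ be the law of $P_t$. Apply Proposition 1 to $\Pi_t$ with $(m,N)=(n,n+j)$, obtaining some $\ell\le n+j$.

Averaging over ordered $n$-tuples turns the $n$-sample oracle into the $\ell$-sample oracle. Jensen's inequality and (12) therefore give $n\,\mathbb EW_t^2\ge\frac n\ell V_\ell(\Pi_t)$. Optimizing over pilots,
$$
n\,\mathbb EW_t^2\ge\frac{r_{n+j}(\Pi_t)}{1+\eta}-\frac{100\,Q_n(\mathcal P^\epsilon)}\eta .
$$
Lemma 4 with $k=n+j$ and $J=1$ shows that $r_{n+j}(\Pi_t)\ge e^{-5\epsilon}r_{n+3j}(\Pi)-C\,\Xi$.

Substitute both bounds into the $\Pi$-average of (14), and note that $e^{-5\epsilon}(1-\eta)/(1+\eta)\ge1-3\eta$. Taking the supremum over $\Pi$ and using Lemma 2 proves the lower bound.

#### 5.2.2 The upper bound

Let $j,k$ be as in Lemma 4, and take any prior on $\mathcal P^\epsilon$. Write each of its atoms as $P=P^0_s$ with $P^0\in\mathcal P$ and $|s|\le\epsilon$. Let $-t$ be $s$ rounded toward zero to a multiple of $k^{-2}$. Then $J\le3k^2$, and $P_t=P^0_{s'}$ with $|s'|\le\min(\epsilon,k^{-2})$.

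By (5), the instances $P^0_{s'}$ and $P^0$ are within $Ck^{-2}$ in total variation, and their control variates are uniformly within $k^{-2}$. A minimax learner for $\mathcal P$ can be taken to be bounded by $2$. Its risk at $P^0_{s'}$ is thus at most $R_k(\mathcal P)+C/k$. Lemmas 2 and 4 now give
$$
R_{k+2j}(\mathcal P^\epsilon)\le e^{5\epsilon}R_k(\mathcal P)+360\Big(\frac{\epsilon k}j\Big)^2R_k^\omega(\mathcal P^\epsilon)+\frac{C\log(2k)}j. \tag{15}
$$
The same argument proves (15) with $R^\omega$ in place of $R$.

Finally, Theorem 1 gives $\mathcal U_n(\mathcal P^\epsilon)\le R_{n-j}(\mathcal P^\epsilon)+100\,Q_{n-j}(\mathcal P^\epsilon)/\eta$. Combining this with (15) at $k=n-3j$ proves the upper bound. ∎

#### 5.2.3 Proof of Lemma 4

We convert a sample from $P$ into a sample from $P_t$ by rejection sampling. The acceptance decisions depend on $P$, so we treat them as side information and bound their value.

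Let $L=k+j$ and $\delta=j/(6k)$, so that $5\epsilon\le\delta\le1/6$. Define
$$
\beta(x)=\exp\big(t\bar\mu_P(x)+t^2\kappa(x)/2-\delta\big)\in[e^{-3\delta/2},e^{-\delta/2}].
$$
Given $P$ and the data, draw independent bits $B_i\sim\mathrm{Ber}(\beta(X_i))$ for $1\le i\le L$. Put $S=(t,B_{1:L})$. For $i\ge L$, let $r_i^S$ be the Bayes risk when $S$ is observed along with $O_{1:i}$.

**Using the side information:** Keep the observations with $B_i=1$, and add $tw\sigma^2$ to their outcomes. Given $(P,S)$, these observations are i.i.d. from $P_t$. Given $P$, the number of rejections has mean and variance at most $j/2$. By Chebyshev's inequality, at least $k$ observations remain with probability at least $1-2/j$.

On this event, apply the Bayes learner for $\Pi'$ to the first $k$ of them, and subtract $t(w^2\sigma^2-\kappa)$. Otherwise output zero. Since $d\xi/d\xi_t\le e^{5\epsilon}$,
$$
r_i^S\le e^{5\epsilon}r_k(\Pi')+8/j. \tag{16}
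$$

**Bounding the information:** For each $i\le L$, fit a minimax estimate of $w\mu_P$ over $\mathcal P^\epsilon$, bounded by $2$, on $k$ of the observations $O_{1:L}$ other than $O_i$. Averaging it over actions estimates $\bar\mu_P(X_i)$ with mean-squared error at most $R_k^\omega(\mathcal P^\epsilon)$. Let $\tilde\beta_i$ be the resulting plug-in estimate of $\beta(X_i)$.

We have $\tilde\beta_i(1-\tilde\beta_i)\ge\delta/3$ and $\mathbb E(\beta(X_i)-\tilde\beta_i)^2\le\epsilon^2R_k^\omega(\mathcal P^\epsilon)$. Use $\bigotimes_i\mathrm{Ber}(\tilde\beta_i)$ as a reference law for the bits given $(O_{1:L},t)$, and bound each Kullback–Leibler divergence by the $\chi^2$-divergence. This yields
$$
I(P;S\mid O_{1:L})\le\log J+\frac{36k^2\epsilon^2}jR_k^\omega(\mathcal P^\epsilon)=:I_0 .
$$

**Removing the side information:** By the chain rule and data processing,
$$
\sum_{i=L}^{L+j-1}I(O_{i+1};S\mid O_{1:i})\le I_0 .
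$$
By exchangeability, some $i$ in this range satisfies $I(Y_0;S\mid\mathcal G_i)\le I_0/j$.

Given $\mathcal G_i$, the variable $w(Z_0)Y_0$ is the sum of a variable in $[-2,2]$ and an independent Gaussian of variance at most one. It is therefore sub-Gaussian with variance proxy $5$. By the Donsker–Varadhan formula, a change of measure with divergence $D$ moves its mean by at most $\sqrt{10D}$. Thus
$$
\mathbb E\Big[\big(\mathbb E[(w\mu_P)(Z_0)\mid\mathcal G_i,S]-\mathbb E[(w\mu_P)(Z_0)\mid\mathcal G_i]\big)^2\Big]\le10I_0/j .
$$
Neither posterior for $P$ depends on $A_0$, and centering is an $L^2$ contraction. The same bound therefore holds with $f_P$ in place of $w\mu_P$. It follows that $r_{k+2j}\le r_i\le r_i^S+10I_0/j$, and (16) proves the claim.

For the target $w\mu_P$, omit the centering and subtract $tw^2\sigma^2$ in the construction leading to (16). ∎

## 6 Discussion

For off-policy estimation with a known propensity, the price of not knowing the outcome function is the risk of learning the optimal control variate. In the setting of Corollary 1, this holds with the exact constant, and allowing bias brings no second-order gain. Several questions remain open.

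- Our estimator is explicit for each prior: it is a subsample average of leave-one-out posterior means. The version that works uniformly over a model comes from a minimax theorem, and we give no efficient algorithm for it.
- Theorem 3 assumes Gaussian outcomes with known variance, whereas Theorems 1 and 2 allow general outcome laws.
- Under misspecification of constant order, the remainder $q$ need not be small, and Theorem 2(b) gives only constant factors. For noiseless outcomes, both parts of Theorem 2 can be vacuous. The misspecification lower bound of [MWB22] covers that regime.

## References

- [ABCH97] N. Alon, S. Ben-David, N. Cesa-Bianchi, D. Haussler. Scale-sensitive dimensions, uniform convergence, and learnability. *J. ACM*, 1997.
- [Bur88] D. Burkholder. Sharp inequalities for martingales and stochastic integrals. *Astérisque*, 1988.
- [DGT06] A. Dalalyan, G. Golubev, A. Tsybakov. Penalized maximum likelihood and semiparametric second-order efficiency. *Ann. Statist.*, 2006.
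- [Efr96] S. Efromovich. On nonparametric regression for IID observations in a general setting. *Ann. Statist.*, 1996.
- [Fan53] K. Fan. Minimax theorems. *PNAS*, 1953.
- [GH00] G. Golubev, W. Härdle. Second order minimax estimation in partial linear models. *Math. Methods Statist.*, 2000.
- [GL95] R. Gill, B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*, 1995.
- [GYCF26] Y. Gu, Q. Yin, T. Cai, J. Fan. Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.
- [Hoe48] W. Hoeffding. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.*, 1948.
- [HS26] H. Hu, D. Simchi-Levi. Sharp structure-agnostic minimax risk for partial linear models. arXiv:2609.07997.
- [MDWB23] W. Mou, P. Ding, M. Wainwright, P. Bartlett. Kernel-based off-policy estimation without overlap: Instance optimality beyond semiparametric efficiency. arXiv:2301.06240.
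- [Mon08] A. Montanari. Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.*, 2008.
- [MWB22] W. Mou, M. Wainwright, P. Bartlett. Off-policy estimation of linear functionals: Non-asymptotic theory for semi-parametric efficiency. arXiv:2209.13075.
- [PW17] Y. Polyanskiy, Y. Wu. Strong data-processing inequalities for channels and Bayesian networks. In *Convexity and Concentration*, 2017.
- [RT12] P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*, 2012.
- [SDT26] T. Sudijono, E. Dobriban, E. Tchetgen Tchetgen. Sharp minimax theory for randomized experiments. arXiv:2608.13822.
- [Spi18] J. Spiess. Optimal estimation when researcher and social preferences are misaligned. Working paper, 2018.
- [Sto82] C. Stone. Optimal global rates of convergence for nonparametric regression. *Ann. Statist.*, 1982.
- [vdLG16] M. van der Laan, S. Gruber. One-step targeted minimum loss-based estimation based on universal least favorable one-dimensional submodels. *Int. J. Biostat.*, 2016.
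- [Vel24] A. Velez. Debiased machine learning with many cross-fitting folds. arXiv:2411.01864.
- [WDTT16] S. Wager, W. Du, J. Taylor, R. Tibshirani. High-dimensional regression adjustments in randomized experiments. *PNAS*, 2016.
- [WG18] E. Wu, J. Gagnon-Bartsch. The LOOP estimator: Adjusting for covariates in randomized experiments. *Eval. Rev.*, 2018.
- [YB99] Y. Yang, A. Barron. Information-theoretic determination of minimax rates of convergence. *Ann. Statist.*, 1999.

## A Proofs of auxiliary lemmas

**Proof of Lemma 1:** Let $s(O)$ be bounded with mean zero, and suppose that $\mathbb E_P[s\mid Z]$ depends only on $X$. For small $|t|$, the law $(1+ts)P$ is an instance. Differentiating the unbiasedness identity at $t=0$ gives
$$
\mathbb E_P\Big[\hat\tau\sum_is(O_i)\Big]=\mathbb E_P[wYs]=\mathbb E_P[\phi_Ps],
$$
where we used that $f_P$ is centered.

The function $\phi_P=w(Y-\mu_P)+(\bar\mu_P-\tau)$ is an $L^2$ limit of such $s$. To see this, truncate both terms, then subtract the conditional mean given $Z$ from the first and the mean from the second. Hence $\mathbb E_P[(\hat\tau-\tau)\sum_i\phi_P(O_i)]=v_*^2$. Expanding $(\hat\tau-\tau_P^\circ)^2$ gives the claim. ∎

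**Proof of Lemma 2:** Discard the instances with $b(P)=\infty$. By the Halmos–Savage lemma, some countable mixture $\nu$ of members of $\mathcal P$ dominates the model. Identify $h$ with $h/F$, with $0/0=0$, viewed as an element of $L^2(\nu^{k+1})$.

The set $\mathcal H_k$ is then convex and bounded. It is closed, by dominated convergence along almost surely convergent subsequences, after modifying the limit on a null set. Hence it is weakly compact. The same dominated convergence argument shows that the convex map $\mathcal L(\cdot,P)$ is norm-continuous, and therefore weakly lower semi-continuous.

The minimax theorem [Fan53] exchanges minimum and supremum for a function that is convex and lower semi-continuous on a compact convex set, and affine in its other argument. Applying it to $\int(\mathcal L-b)\,d\Pi$ proves the lemma. Without the centering constraint, the argument also applies to learning a uniformly bounded target $w\mu_P$. ∎

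**Proof of Lemma 3:** Let $p$ be the joint density of $(\mathcal G,W,W')$ with respect to a dominating measure. Let $p'$ be the density under which $W$ and $W'$ are conditionally independent with the same conditional marginals. Then $\int(\sqrt p-\sqrt{p'})^2\le D_{\rm KL}(p\|p')=\iota$. By Cauchy–Schwarz,
$$
\Big|\int SS'(p-p')\Big|^2\le2\iota\int S^2S'^2(p+p').
$$
This is the first inequality. The second follows from Cauchy–Schwarz and conditional Jensen. ∎

## B Proof of Corollary 1

Rescale the outcome so that (GM) holds. This changes $\epsilon_n$ only by a constant factor. In this appendix, constants may depend on $\mathcal F$, $c_0$ and the number of actions. The affinity $\alpha$ of $\mathcal P$ is positive. We establish three claims, for some fixed $\epsilon_0>0$:
$$
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\frac{R_{\lfloor(1-\eta)n\rfloor}}{R_n}=1, \tag{17}
$$
$$
R_n^\omega(\mathcal P^{\epsilon_0})=O(R_n), \tag{18}
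$$
$$
Q_n(\mathcal P^{\epsilon_0})=o(R_n). \tag{19}
$$

Granting them, apply Theorem 3 with $\epsilon=\epsilon_n$ and $j=\lfloor\eta n\rfloor$ for a small fixed $\eta$. Then $\Xi=o(R_n)$. Letting $n\to\infty$ and then $\eta\downarrow0$ proves the first two limits. The third follows from Theorem 2(a) and the inequality $\mathcal U_n(\mathcal P)\le\mathcal U_n(\mathcal P^{\epsilon_n})$.

### B.1 Proof of claim (17)

We compare added noise with random erasure, as in [PW17]. Fix $\mu_0\in\mathcal F$, a scalar $\theta\in(0,1)$, and a prior $\Pi$ on $\mathcal P$. By convexity, $\mu_0+\theta(\mu-\mu_0)$ belongs to $\mathcal F$ whenever $\mu$ does.

Observing this shrunken function is equivalent to observing $\mu$ through $Y'$, which is $Y$ plus independent Gaussian noise of variance $(\theta^{-2}-1)\sigma^2$. Hence $R_n$ is at least $\theta^2$ times the Bayes risk under $\Pi$ with the noisier outcomes.

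Fix $z$ and any distribution of $P$ on the support of $\Pi$. Given $P$, the Gaussian pair $(Y,Y')$ has maximal correlation $\theta$. For square-integrable $h$,
$$
\mathbb E\,\mathrm{var}(h(Y)\mid Y')\ge\mathbb E\,\mathrm{var}(h(Y)\mid Y',P)\ge(1-\theta^2)\,\mathbb E\,\mathrm{var}(h(Y)\mid P)\ge\alpha(1-\theta^2)\,\mathrm{var}(h(Y)).
$$
The last step follows from (13), since the conditional expectation operators between mean-zero functions of $P$ and of $Y$ are adjoint and so have equal norms. With $\varrho=1-\alpha(1-\theta^2)$, we conclude that for any $s(P)$,
$$
\mathrm{var}(\mathbb E[s\mid Y'])\le\varrho\,\mathrm{var}(\mathbb E[s\mid Y]).
$$
In words, seeing $Y'$ reduces the Bayes risk no more than seeing $Y$ with probability $\varrho$.

Make this replacement for one observation at a time, conditioning on $Z_{0:n}$ and the current versions of the other outcomes. Since $\xi$ is fixed, a pair $Z_i$ whose outcome is erased carries no information about $P$. Therefore
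$$
R_n\ge\theta^2\,\mathbb P\{\mathrm{Bin}(n,\varrho)\le k\}\,r_k(\Pi)\qquad\text{for every }k .
$$
Take the supremum over $\Pi$, and set $k=\lfloor(1-\eta)n\rfloor$ with $\eta<1-\varrho$. The limit superior in (17) is then at most $\theta^{-2}$. Since $\theta$ is arbitrary, the claim follows. By iteration, we also obtain $R_k\le D_0R_{3k}$ for some constant $D_0$ and all large $k$.

### B.2 Proof of claim (18)

We first show that $R_n^\omega(\mathcal P)\le CR_n$. Fix an action $a$ with $g(\cdot,a)\ne0$. Replace the outcomes at all other actions by synthetic ones drawn from $\mu_0$. Since $\mathcal F$ is a product, the modified data come from an instance in $\mathcal P$.

The control variate of that instance at $(x,a)$ equals $w(x,a)(1-\pi(x,a))\mu(x,a)$ plus a known function, and $1-\pi\ge c_0$. A minimax learner thus estimates coordinate $a$ with weighted risk at most $R_n/c_0^2$. Averaging over the synthetic outcomes and summing over $a$ gives the stated bound.

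Next let $s_k=R_k^\omega(\mathcal P^{\epsilon_0})$, which is finite, with $\epsilon_0\le1/30$. The $R^\omega$ version of (15) with $j=k$ gives, for large $k$,
$$
s_{3k}\le CR_k+360\epsilon_0^2s_k,\qquad\text{so that}\qquad\frac{s_{3k}}{R_{3k}}\le CD_0+360D_0\epsilon_0^2\,\frac{s_k}{R_k}.
$$
Choose $\epsilon_0$ so that $360D_0\epsilon_0^2\le1/2$. The ratio $s_k/R_k$ is then bounded along powers of three. Monotonicity and the inequality $R_k\le D_0R_{3k}$ extend the bound to all $k$.

### B.3 Proof of claim (19)

Fix $\delta\in(0,1)$. We first construct a bounded estimate $\check\mu$ such that
$$
\sup_{P\in\mathcal P^{\epsilon_0}}\mathbb P\big\{|\check\mu(Z_0)-\mu_P(Z_0)|>5\delta\big\}\le C_\delta\frac{\log^2n}n. \tag{20}
$$
We use the following consequence of [ABCH97]. A uniformly bounded class with finite fat-shattering dimension at every scale has, on any $n\ge2$ points, a sup-norm $\delta$-net of log-cardinality at most $C_\delta\log^2n$. This property is preserved by finite products and by adding a bounded line segment. It therefore holds for $\mathcal F+[-\epsilon_0,\epsilon_0]\,w\sigma^2$.

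**Construction:** Let $k=\lfloor n/2\rfloor$, and consider the points $Z_0,\dots,Z_{2k-1}$, where $Z_0$ is the query point. Call the indices $1,\dots,k$ *labeled*, and use only their outcomes. Choose a net $\mathcal N$ on the $2k$ points in a way that does not depend on their order. Separability allows a measurable choice.

For $u,u'\in\mathcal N$, call the set $\{i:u(Z_i)-u'(Z_i)>4\delta\}$ *large* if it has at least $s=C'_\delta\log^2n$ elements. Let $\check\mu$ be the first element of $\mathcal N$ whose average residual over the labeled part of every large set is at most $2\delta$ in absolute value. If there is none, take the first element of $\mathcal N$.

**Analysis:** Given the unordered points, the labeled half is uniformly random. A given large set has fewer than $s/4$ labeled indices with probability at most $e^{-s/8}$. If it has at least $s/4$, the average noise on them exceeds $\delta$ in absolute value with probability at most $2e^{-\delta^2s/C}$. For $C'_\delta$ large enough, a union bound excludes all these events with probability at least $1-1/n$.

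On the resulting event, any $u^*\in\mathcal N$ within $\delta$ of $\mu_P$ passes the test. Neither $\{i:(\check\mu-u^*)(Z_i)>4\delta\}$ nor $\{i:(u^*-\check\mu)(Z_i)>4\delta\}$ can be large, because the two average residuals on such a set would differ by more than $4\delta$. Hence $|\check\mu-\mu_P|\le5\delta$ at all but $2s$ of the points. The $k$ unlabeled points enter symmetrically, so the probability in (20) is at most $2s/k+1/n$.

**Bounding the fourth moment:** By (18) and (OV), there is a bounded estimate $\hat\mu$ with $\mathbb E(\hat\mu-\mu_P)^2(Z_0)\le CR_n$ throughout $\mathcal P^{\epsilon_0}$. Let $\tilde\mu$ be its pointwise projection onto $[\check\mu-5\delta,\check\mu+5\delta]$. Outside the event in (20), we have $|\tilde\mu-\mu_P|\le\min(|\hat\mu-\mu_P|,10\delta)$ at $Z_0$. Since $\log^2n/n=o(R_n)$, uniformly over $\mathcal P^{\epsilon_0}$,
$$
\mathbb E(\tilde\mu-\mu_P)^2(Z_0)\le(C+o(1))R_n,\qquad\mathbb E(\tilde\mu-\mu_P)^4(Z_0)\le(C\delta^2+o(1))R_n ,
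$$
with $C$ independent of $\delta$. Inequality (4) now gives $\limsup_nQ_n(\mathcal P^{\epsilon_0})/R_n\le C\delta$. Since $\delta$ is arbitrary, claim (19) follows. ∎
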